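\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\boldsymbol\beta}

\begin{document}
\title{Uniqueness for Kirchhoff and Gross--Pitaevskii problems\\ in centrally symmetric convex traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}\quad Let $N\in\{2,3\}$ and $a>0$. Let $V$ be a coercive, even, convex and homogeneous potential on $\R^N$, or a member of a larger class which contains all sums of such potentials. We prove that
\[
-\Big(1+b\int_{\R^N}|\nabla u|^2dx\Big)\Delta u+V(x)u=au^3+\mu u
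\]
has exactly one positive solution for every $b\ge0$ and every $\mu<0$. For $b>0$, we then show that the associated $L^2$-constrained problem has exactly one nonnegative minimizer whenever its least energy is nonpositive. This is an explicit range $0<b\le b_*(a)$, and for $N=3$ it cannot be enlarged by any fixed factor. No small parameter, reflection symmetry or non-degeneracy is assumed. The proof turns a solution into a random field on a tree and uses the recent logarithmic Brunn--Minkowski inequality.

\section{Introduction}

Let $N\in\{2,3\}$, $a>0$ and $b\ge0$. This paper deals with the minimization problem
\begin{equation}\label{min}
e_a(b):=\inf\big\{E_a^b(u):\ u\in\mathcal H,\ \|u\|_2=1\big\},
\end{equation}
where $\mathcal H=\{u\in H^1(\R^N):\int Vu^2dx<\infty\}$ for a coercive potential $V\ge0$, and
\begin{equation}
E_a^b(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+Vu^2\big)dx+\frac b4\Big(\int_{\R^N}|\nabla u|^2dx\Big)^2-\frac a4\int_{\R^N}u^4dx .
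\end{equation}
A nonnegative minimizer is a positive solution of
\begin{equation}\label{eq}
-\Big(1+b\int_{\R^N}|\nabla u|^2dx\Big)\Delta u+V(x)u=au^3+\mu u,\qquad u\in\mathcal H,
\end{equation}
for some $\mu\in\R$. This is a stationary Kirchhoff equation if $b>0$, and the Gross--Pitaevskii equation of an attractive condensate if $b=0$.

For $N=2$, let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and let $a^*=\|Q\|_2^2$. When $b=0$, minimizers exist exactly for $a<a^*$, and they may break the symmetry of $V$ \cite{GS}. Their uniqueness for $a$ near $a^*$ was obtained in \cite{GLW} for suitable traps. When $b>0$, minimizers exist for all $a$ \cite{GZZ}. Guo and Zhou \cite{GZ} described their concentration as $b\to0^+$ for $a\ge a^*$. They also proved uniqueness for sufficiently small $b$. For this they assume, among other things, that $V\in C^2$ has a single flattest minimum, that it is close there to a homogeneous function $W$, and that $y\mapsto\int W(x+y)Q^2dx$ has a unique and non-degenerate critical point.

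The arguments of \cite{GLW,GZ} proceed by contradiction in a singular limit. They apply only to solutions close to a rescaled copy of $Q$, and they give no estimate of the admissible parameters. Away from such limits, uniqueness in the presence of a potential has mostly been obtained for radial $V$ by ODE methods \cite{BO,KT,SW}; see \cite{quartic} for a recent result on the mass in radial traps. For the Lane--Emden equation, which has no potential, uniqueness in convex planar domains was settled only very recently \cite{BCDT,CLPZZ}, after \cite{Da,Lin}.

Our purpose is to prove uniqueness for \eqref{min} and \eqref{eq} without a singular limit, for traps whose only symmetry may be $x\mapsto-x$. Moving planes are not available in this setting, and it is not clear a priori that a positive solution is even. We first describe the traps.

\begin{definition}
A function $W:\R^d\to[0,\infty)$ is a \emph{power envelope} if it is the pointwise supremum of a family of functions $c|\xi\cdot x|^q$, with $c\ge0$, $q\ge0$ and $\xi\in\R^d$. For $q=0$ this expression means the constant $c$.
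\end{definition}

Throughout the paper we assume:
\begin{itemize}
\item[(V)] $V=V_1+\dots+V_m\to\infty$ as $|x|\to\infty$. Each $V_j\not\equiv0$ is a convex power envelope of at most polynomial growth, and $|\nabla V_j|\le C(1+V)$ a.e.
\end{itemize}

\begin{remark}
An even convex function which is homogeneous of degree $p\ge1$ is the $p$-th power of a seminorm. Hence \emph{every coercive finite sum of even convex homogeneous functions satisfies} (V). Examples are $\|x\|^p$ for an arbitrary norm, and $|Ax|^2+|Bx|^4$ for arbitrary matrices with $A$ invertible.

Homogeneity is not needed. Let $V$ be even and convex, with $\|x\|\le V(x)\le\|x\|+C$ for some norm. Its supporting affine functions $\xi\cdot x+c$ have $|\xi\cdot x|\le\|x\|$, and hence $c\ge0$. Each function $|\xi\cdot x|+c$ is a power envelope by the weighted arithmetic--geometric mean inequality. So $V$ satisfies (V).
\end{remark}

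\begin{theorem}\label{th1}
Assume {\rm(V)}. For every $a>0$, $b\ge0$ and $\mu<0$, equation \eqref{eq} has exactly one positive solution. In particular, this solution is invariant under every isometry which preserves $V$.
\end{theorem}

Two minimizers of \eqref{min} could have different multipliers, so Theorem \ref{th1} does not settle the constrained problem. The link between the two problems is a sharp inequality. For $v\in\mathcal H$, set
\[
K_0(v)=\int|\nabla v|^2dx,\quad K_j(v)=\int V_jv^2dx\ \ (1\le j\le m),\quad K_{m+1}(v)=\int v^2dx,\quad U(v)=\int v^4dx .
\]

\begin{theorem}\label{th2}
Let $u$ be the solution in Theorem \ref{th1}, and put
\[
\theta_0=\frac{K_0(u)+bK_0(u)^2}{aU(u)},\qquad \theta_j=\frac{K_j(u)}{aU(u)}\ \ (1\le j\le m),\qquad \theta_{m+1}=\frac{-\mu K_{m+1}(u)}{aU(u)} .
\]
Then
\begin{equation}\label{prod}
\frac{U(v)}{U(u)}\le\prod_{j=0}^{m+1}\Big(\frac{K_j(v)}{K_j(u)}\Big)^{2\theta_j}\qquad\text{for all }v\in\mathcal H .
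\end{equation}
\end{theorem}

Now define
\begin{equation}\label{bstar}
b_*(a):=\sup\Big\{\frac{aU(v)-2K_0(v)-2\int Vv^2dx}{K_0(v)^2}:\ v\in\mathcal H,\ \|v\|_2=1\Big\}.
\end{equation}
Concentrating test functions show that $b_*(a)>0$ for all $a>a^*$ if $N=2$, and for all $a>0$ if $N=3$. For $b>0$, the condition $b\le b_*(a)$ is equivalent to $e_a(b)\le0$.

\begin{theorem}\label{th3}
Assume {\rm(V)} and $0<b\le b_*(a)$. Then $e_a(b)$ has exactly one nonnegative minimizer. Moreover, let $u$ be any positive solution of \eqref{eq}, for any $\mu\in\R$, with $\|u\|_2=1$ and $E_a^b(u)\le0$. Then $u$ is this minimizer.
\end{theorem}

\begin{remark}
Let $N=2$ and $a>a^*$, let $V$ be homogeneous of degree $p$, and put $\lambda_0=\int VQ^2dx$. Testing \eqref{bstar} with the dilates of $Q$ gives
\[
b_*(a)\ge\frac{2(p+2)}{p+4}\cdot\frac{a-a^*}{a^*}\Big(\frac{2(a-a^*)}{(p+4)\lambda_0}\Big)^{\frac2{p+2}} .
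\]
So the unspecified smallness of $b$ in \cite{GZ} is replaced by an explicit range, and any given $b>0$ is covered once $a$ is large.
\end{remark}

In three dimensions the range in Theorem \ref{th3} is asymptotically optimal.

\begin{theorem}\label{th4}
Assume {\rm(V)}, $N=3$ and $\eta>0$. For every sufficiently small $a>0$, there is $b\in(b_*(a),(1+\eta)b_*(a)]$ such that $e_a(b)$ has at least two nonnegative minimizers.
\end{theorem}

We obtain no uniqueness for \eqref{eq} when $\mu\ge0$, nor for \eqref{min} when $e_a(b)>0$. In particular, Theorem \ref{th3} does not cover $N=2$, $a\le a^*$.

The proofs rely on one deep result, the logarithmic Brunn--Minkowski inequality. It was conjectured, and proved in the plane, by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. Its proof in all dimensions is in the recent preprint \cite{OAI}; see also \cite{LSX}. It states that, for origin-symmetric convex bodies $L,L'\subset\R^d$ with support functions $h_L,h_{L'}$, and for $0\le\vartheta\le1$,
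\begin{equation}\label{logBM}
\big|\{x:\ \xi\cdot x\le h_L(\xi)^{1-\vartheta}h_{L'}(\xi)^{\vartheta}\ \text{for all }\xi\in\R^d\}\big|\ \ge\ |L|^{1-\vartheta}|L'|^{\vartheta}.
\end{equation}
We use it once, in Lemma \ref{lem22}, with $d$ arbitrarily large.

The idea is the following. A solution of $Hu=u^3$, with $H$ a positive Schr\"odinger operator, satisfies $u=\int_0^\infty e^{-tH}u^3dt$. It therefore defines a Markov field on the $4$-regular tree, with a position at each vertex and a time on each edge. This is the classical correspondence between fixed points and Markov chains on trees \cite{Za}. On a finite graph, \eqref{logBM} shows that the logarithms of the times have a log-concave law once the positions are integrated out. We exploit this convexity through the coupling argument of Funaki and Spohn \cite{FS}. Conditioning on hidden edge variables also appears in \cite{BS}, and the approximation of invariant fields on trees by finite graphs goes back to Bowen \cite{Bo}; see also \cite{BLS}.

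Section 2 contains the heat kernel estimates and the log-concavity. In Section 3 we compare the fields of two solutions and prove Theorems \ref{th1} and \ref{th2}. Theorems \ref{th3} and \ref{th4} are proved in Section 4.

\section{Heat kernels and log-concavity on finite graphs.}

For $\beta=(\beta_0,\dots,\beta_{m+1})\in\R^{m+2}$, let
\[
H_\beta=-e^{\beta_0}\Delta+\sum_{j=1}^me^{\beta_j}V_j+e^{\beta_{m+1}},
\]
with form domain $\mathcal H$. Let $k_\beta(z)$, $z=(x,y)\in\R^{2N}$, be the kernel of $e^{-H_\beta}$. With $\one=(1,\dots,1)$, the kernel of $e^{-tH_\alpha}$ is $k_{\alpha+s\one}$, where $t=e^s$. The Feynman--Kac formula \cite{Si} reads
\begin{equation}\label{FK}
k_\beta(z)=(4\pi e^{\beta_0})^{-N/2}\exp\big(-e^{\beta_{m+1}}-\Theta_\beta(z)\big),\qquad
\Theta_\beta(z)=\frac{|x-y|^2}{4e^{\beta_0}}-\log\E e^{-A},
\end{equation}
where $B$ is a standard Brownian bridge on $[0,1]$ and
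\[
A=\int_0^1\sum_{j=1}^me^{\beta_j}V_j(\gamma_\tau)\,d\tau\ge0,\qquad \gamma_\tau=(1-\tau)x+\tau y+\sqrt{2e^{\beta_0}}\,B_\tau .
\]
We write $D_\beta(z)=\nabla_\beta\log k_\beta(z)\in\R^{m+2}$. The symbols $\nabla\Theta_\beta$ and $\nabla^2\Theta_\beta$ denote derivatives in $z$. We shall use the following consequence of Markov's inequality:
\begin{equation}\label{mom}
Y\ge0,\quad \E e^Y\le e^{\Lambda}\quad\Longrightarrow\quad \E Y^r\le C_r(1+\Lambda)^r\quad(r\ge1).
\end{equation}

\begin{lemma}\label{lem21}
The function $\Theta_\beta$ is nonnegative, even, convex and $C^2$ in $z$, and it is symmetric in $x,y$. Both $\Theta_\beta(z)$ and $D_\beta(z)$ are continuous in $(\beta,z)$, and $k_{\alpha+s\one}(z)$ is smooth in $s$. If $\beta=\alpha+s\one$ and $t=e^s$, then
\begin{align}
\Theta_\beta(0)&\le C(1+t)^C, & |z|&\le C(t+t^{-1})(1+\Theta_\beta(z)),\label{est1}\\
|D_\beta(z)|&\le C(1+t)^2(1+\Theta_\beta(z))^2, & |\nabla\Theta_\beta(z)|&\le C(t+t^{-1/2})(1+\Theta_\beta(z)).\label{est2}
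\end{align}
The constant $C$ is independent of $s$ and $z$, and locally uniform in $\alpha$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
The symmetries follow from \eqref{FK}, since each $V_j$ is even. Convexity follows from Pr\'ekopa's theorem \cite{Pr}, that marginals of log-concave functions are log-concave, after approximating $A$ by Riemann sums.

The kernel $p(t,z)$ of $e^{-tH_\alpha}$ solves $2\partial_tp+(H_{\alpha,x}+H_{\alpha,y})p=0$. The coefficients are locally Lipschitz and independent of $t$. Interior Schauder estimates therefore give the stated regularity in $z$ and $s$. Each $V_j$ is differentiable a.e., its gradient is continuous on the set where it exists, and $\gamma_\tau$ has a density for $0<\tau<1$. By dominated convergence, $\E e^{-A}$ is $C^1$ in $(\beta,z)$ and may be differentiated under the expectation.

Jensen's inequality gives $\Theta_\beta(0)\le\E A|_{z=0}\le C(1+t)^C$. Let $\E^*$ be the expectation with weight $e^{-A}/\E e^{-A}$, and let $\|B\|=\sup_\tau|B_\tau|$. For a small fixed $\delta>0$,
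\[
\E^*e^{A+\delta\|B\|^2}=\frac{\E e^{\delta\|B\|^2}}{\E e^{-A}}\le Ce^{\Theta_\beta(z)} .
\]
By \eqref{mom}, $\E^*(A+\|B\|^2)^r\le C_r(1+\Theta_\beta(z))^r$. Also $|x-y|^2\le Ct\,\Theta_\beta(z)$. As $V$ is convex and coercive, $V(x)\ge c|x|-C$. Together with (V), this gives
\begin{gather*}
|z|\le C\big(1+A/t+|x-y|+\sqrt t\,\|B\|\big),\\
|\nabla_zA|\le C(t+A),\qquad |\nabla_\beta A|\le CA+C\sqrt t\,\|B\|(t+A).
\end{gather*}
The derivatives of $-\log\E e^{-A}$ are the $\E^*$-averages of those of $A$. The remaining estimates follow on applying $\E^*$.
\end{proof}

The next lemma is a form of the implication from \eqref{logBM} to the (B)-property. This property was proved for Gaussian measures in \cite{CFM}, and the implication is due to Saroglou \cite{Sa}. The use of Pr\'ekopa's theorem in logarithmic mixing variables follows \cite{ENT}.

\begin{lemma}\label{lem22}
Let $W_1,\dots,W_n$ be power envelopes on $\R^d$, with $W_1(x)=|x|^2$. Then
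\[
F(\rho)=\int_{\R^d}\exp\Big(-\sum_{i=1}^ne^{\rho_i}W_i(x)\Big)dx
\]
is log-concave in $\rho\in\R^n$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
The set $L_\sigma=\{x:W_i(x)\le e^{\sigma_i}\text{ for all }i\}$ is compact, convex and origin-symmetric, or else empty. We claim that $\sigma\mapsto|L_\sigma|$ is log-concave. It suffices to consider $L_\sigma$ and $L_{\sigma'}$ of positive volume. Let $x$ belong to the set on the left of \eqref{logBM} formed from these two bodies, and let $c|\xi\cdot x|^q$ be a member of the family defining $W_i$. If $c,q>0$, then $h_{L_\sigma}(\pm\xi)\le(e^{\sigma_i}/c)^{1/q}$, and likewise for $\sigma'$. Hence
\[
c|\xi\cdot x|^q\le e^{(1-\vartheta)\sigma_i+\vartheta\sigma_i'} .
\]
The constant members of the family satisfy the same bound, because both bodies are nonempty. Thus $x\in L_{(1-\vartheta)\sigma+\vartheta\sigma'}$, and \eqref{logBM} proves the claim.

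For $y\ge0$ we have $e^{-y}=\int_{\R}1_{\{y\le e^\sigma\}}e^{\sigma-e^\sigma}d\sigma$. Therefore
\[
F(\rho)=\int_{\R^n}|L_{\sigma-\rho}|\prod_{i=1}^ne^{\sigma_i-e^{\sigma_i}}\,d\sigma .
\]
The integrand is log-concave in $(\sigma,\rho)$, and Pr\'ekopa's theorem completes the proof.
\end{proof}

Consider a finite oriented graph without isolated vertices, in which loops and multiple edges are allowed. Attach a position $x_v\in\R^N$ to each vertex. For an edge $f$ from $v$ to $w$, write $z_f=(x_v,x_w)$. Given $\bb=(\beta_f)_f$ with $\beta_f\in\R^{m+2}$, let $\ell_f$ be the last component of $\beta_f$, and put
\[
Z(\bb)=\int\prod_fk_{\beta_f}(z_f)\prod_vdx_v .
\]
By Lemma \ref{lem21}, $k_\beta+|\nabla_\beta k_\beta|\le Ce^{-c|z|}$ locally uniformly in $\beta$. So $Z$ is finite and $C^1$. Let $\langle\cdot\rangle_{\bb}$ denote the average with respect to the density $Z(\bb)^{-1}\prod_fk_{\beta_f}(z_f)$.

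\begin{lemma}\label{lem23}
For all $\bb$ and $\bb'$,
\begin{equation}\label{mono}
\sum_f(\beta_f-\beta_f')\cdot\Big(\langle D_{\beta_f}(z_f)\rangle_{\bb}-\langle D_{\beta'_f}(z_f)\rangle_{\bb'}\Big)\le-\sum_f(\ell_f-\ell_f')(e^{\ell_f}-e^{\ell_f'}).
\end{equation}
Moreover, for every edge $f$ and every $r\ge1$,
\begin{equation}\label{graphmom}
\big\langle\Theta_{\beta_f}(z_f)^r\big\rangle_{\bb}\le C_r\big(1+\Theta_{\beta_f}(0)\big)^r,
\end{equation}
where $C_r$ depends only on $r$ and $N$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Replace $A$ in \eqref{FK} by its Riemann sums. This exhibits $\exp(e^{\beta_{m+1}})k_\beta(x,y)$ as the bounded pointwise limit, as $n\to\infty$, of
\[
\Big(\frac n{4\pi e^{\beta_0}}\Big)^{\frac{nN}2}\int\exp\Big(-\frac n4e^{-\beta_0}\sum_{l=1}^n|y_l-y_{l-1}|^2-\frac1n\sum_{l=1}^n\sum_{j=1}^me^{\beta_j}V_j(y_l)\Big)dy_1\cdots dy_{n-1},
\]
where $y_0=x$ and $y_n=y$. Use this approximation on every edge, and insert the factor $\exp(-\varepsilon\sum_v|x_v|^2-\varepsilon'|X|^2)$, where $X$ is the vector of all integration variables. The prefactors are exponentials of affine functions of $\bb$. Each term in the exponent is a power envelope in $X$, multiplied by the exponential of an affine function of $\bb$. By Lemma \ref{lem22}, the resulting integral is log-concave in $\bb$.

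Let $\varepsilon'\to0$, then $n\to\infty$, and then $\varepsilon\to0$. We find that $\log Z(\bb)+\sum_fe^{\ell_f}$ is concave. The monotonicity of its gradient is \eqref{mono}.

Now fix $f$, and integrate out all positions except those at the endpoints of $f$. By Pr\'ekopa's theorem, the remaining density is proportional to $e^{-\Psi}$, where
\[
\Psi=\Theta_{\beta_f}(z_f)-\Theta_{\beta_f}(0)+G
\]
and $G$ is even and convex with $G(0)=0$. In particular $G\ge0$. The function $\Psi$ is convex in at most $2N$ variables and vanishes at $0$. Hence
\[
\int e^{-\Psi/2}\le\int e^{-\Psi(\cdot/2)}\le4^N\int e^{-\Psi}.
\]
It follows that $\langle e^{\Theta_{\beta_f}(z_f)/2}\rangle_{\bb}\le4^Ne^{\Theta_{\beta_f}(0)/2}$, and \eqref{mom} gives \eqref{graphmom}.
\end{proof}

\section{Uniqueness of positive solutions: Proofs of Theorems \ref{th1} and \ref{th2}.}

In this section we study the problem
\begin{equation}\label{Ha}
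H_\alpha u=u^3,\qquad 0<u\in\mathcal H,
\end{equation}
for $\alpha\in\R^{m+2}$. Since $N\le3$, a solution has $u^3\in L^2$. It is bounded, because
\[
u\le(-e^{\alpha_0}\Delta+e^{\alpha_{m+1}})^{-1}u^3\in H^2(\R^N).
\]
Define $\theta(u)\in\R^{m+2}$ by $\theta_j(u)=e^{\alpha_j}K_j(u)/U(u)$. Its components are positive and sum to $1$.

Let $\F$ be the free group with generators $g_1,g_2$ and identity $o$. We regard it as a $4$-regular tree, in which the edge $f=(g,i)\in\F\times\{1,2\}$ goes from $g$ to $gg_i$. Put $f_i=(o,i)$. We consider random fields $x=(x_g)$ with values in $\R^N$ and $s=(s_f)$ with values in $\R$, and we write
\[
z_{(g,i)}=(x_g,x_{gg_i}),\qquad t_f=e^{s_f},\qquad \beta_f=\alpha+s_f\one .
\]
Spaces of fields carry the product topology. A random field is \emph{invariant} if its law is preserved by the shifts $(T_gx)_h=x_{gh}$ and $(T_gs)_{(h,i)}=s_{(gh,i)}$.

Let $u$ solve \eqref{Ha}. On a finite subtree $\Gamma$, prescribe the joint density
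\begin{equation}\label{tree}
\frac1{U(u)}\prod_{f\subset\Gamma}e^{s_f}k_{\beta_f}(z_f)\prod_{g\in\Gamma}u(x_g)^{4-\deg_\Gamma(g)} .
\end{equation}
Equation \eqref{Ha} says that $\iint e^sk_{\alpha+s\one}(x,y)u^3(y)\,dy\,ds=u(x)$. So integrating out a leaf of $\Gamma$ and its edge gives the same formula on the smaller tree. By Kolmogorov's extension theorem, \eqref{tree} defines an invariant field $(s,x)$. We call it the \emph{field of $u$}.

\begin{lemma}\label{lem31}
The field of $u$ has the following properties.
\begin{itemize}
\item[\rm(a)] The density of $x_o$ is $u^4/U(u)$.
\item[\rm(b)] Given $x$, the variables $s_f$ are independent, with densities proportional to $e^{s}k_{\alpha+s\one}(z_f)$.
\item[\rm(c)] Given $s$ and $(x_h)_{h\ne g}$, the density of $x_g$ is proportional to $\exp(-\sum_{f\ni g}\Theta_{\beta_f}(z_f))$.
\item[\rm(d)] The variables $s_f$, $t_f$ and $\Theta_{\beta_f}(z_f)$ have moments of all orders. Also $t_f^{-1/2}\in L^r$ for $r<2$, and $\min_{f\ni o}t_f^{-1}\in L^r$ for $r<4$.
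\item[\rm(e)] $\E D_{\beta_f}(z_f)=-\theta(u)$.
\item[\rm(f)] Almost surely, $\nabla^2\Theta_{\beta_f}(z_f)$ is positive definite for some edge $f$.
\end{itemize}
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Properties (a)--(c) are read off from \eqref{tree}, by letting $\Gamma$ increase to the whole tree.

Write $U=U(u)$ and $\lambda=e^{\alpha_{m+1}}$. The density of $t_f$ is $U^{-1}(u^3,e^{-tH_\alpha}u^3)_{L^2}\le Ce^{-\lambda t}$. The joint density of the four times at $o$ is
\[
U^{-1}\int\prod_{f\ni o}\big(e^{-t_fH_\alpha}u^3\big)\,dx\le U^{-1}\|u^3\|_4^4 .
\]
Furthermore, by \eqref{FK} and Young's inequality,
\[
\E e^{\Theta_{\beta_f}(z_f)/2}\le C\int_0^\infty e^{-\lambda t}\iint t^{-N/2}e^{-c|x-y|^2/t}u^3(x)u^3(y)\,dx\,dy\,dt<\infty .
\]
These three bounds prove (d).

By \eqref{est2}, $|\nabla_\beta k_\beta|\le C(1+t)^2e^{-ct}t^{-N/2}e^{-c|x-y|^2/t}$, locally uniformly in $\alpha$. Keeping $u$ fixed, we may therefore differentiate under the integral. The $j$-th component of $\E D_{\beta_f}(z_f)$ equals
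\[
U^{-1}\partial_{\alpha_j}(u^3,H_\alpha^{-1}u^3)_{L^2}=-U^{-1}e^{\alpha_j}K_j(H_\alpha^{-1}u^3)=-\theta_j(u),
\]
which is (e).

Finally, $\Theta_\beta$ is coercive. So on a large ball, and for small $\varepsilon>0$, the function $\Theta_\beta-\varepsilon|z|^2$ has an interior minimum. Thus $\{z:\nabla^2\Theta_\beta(z)>0\}$ is open and nonempty for every $\beta$. It follows that each given edge has the property in (f) with positive probability. The sequence $(s_{(g_1^{n-1},1)},x_{g_1^n})_{n\in\mathbb Z}$ is a stationary Markov chain with a positive transition density, and is therefore ergodic. This proves (f).
\end{proof}

We shall compare fields through optimal invariant couplings. The next lemma supplies the variations of such a coupling.

\begin{lemma}\label{lem32}
Let $h,\tilde h$ be random $C^2$ functions on $\R^d$, with $e^{-h}$ and $e^{-\tilde h}$ integrable. Suppose that, given $h$, the vector $X$ has density proportional to $e^{-h}$, and likewise for $\tilde h,\tilde X$. Suppose also that $X,\tilde X\in L^3$ and $\nabla h(X),\nabla\tilde h(\tilde X)\in L^{7/4}$. Starting from $X$ and $\tilde X$, solve
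\[
dX_r=-\nabla h(X_r)\,dr+\sqrt2\,dw_r,\qquad d\tilde X_r=-\nabla\tilde h(\tilde X_r)\,dr+\sqrt2\,dw_r,
\]
with one Brownian motion $w$ independent of all the data. Then the laws of $(h,X_r)$ and $(\tilde h,\tilde X_r)$ do not depend on $r$, and
\[
\frac d{dr}\Big|_{r=0^+}\E|X_r-\tilde X_r|^2=-2\,\E\big[(X-\tilde X)\cdot(\nabla h(X)-\nabla\tilde h(\tilde X))\big].
\]
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
The drifts are locally Lipschitz. A gradient diffusion on $\R^d$ with a finite reversible measure does not explode and preserves that measure; see \cite[Chapter 3]{BGL}. This gives the first assertion.

The noise cancels in $X_r-\tilde X_r$. So $|X_r-\tilde X_r|^2$ is pathwise $C^1$, with derivative
\[
-2(X_r-\tilde X_r)\cdot(\nabla h(X_r)-\nabla\tilde h(\tilde X_r)).
\]
By the first assertion and H\"older's inequality, this derivative is bounded in $L^{21/19}$ uniformly in $r$. Its expectation is thus continuous in $r$, and the formula follows.
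\end{proof}

We first show that the times determine the law of the positions. In what follows, $\omega=(s,s')$ is a pair of real edge fields.

\begin{lemma}\label{lem33}
Let $(\omega,x)$ and $(\omega,\tilde x)$ be invariant, with the same law of $\omega$, and let $(s,x)$ be the field of $u$. Assume that both $x$ and $\tilde x$ satisfy Lemma \ref{lem31}{\rm(c)}, with conditioning on $\omega$ in place of $s$. Assume also that $\Theta_{\beta_f}(\tilde z_f)$ has moments of all orders. Then $(\omega,x)$ and $(\omega,\tilde x)$ have the same law.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Apply \eqref{est1} to the edge at $o$ with the largest time. By Lemma \ref{lem31}(d), we get $x_o,\tilde x_o\in L^3$. In the same way, \eqref{est2} gives $\nabla\Theta_{\beta_f}(z_f),\nabla\Theta_{\beta_f}(\tilde z_f)\in L^{7/4}$.

Consider the invariant laws of $(\omega,x,\tilde x)$ with the two given marginals. One such law makes $x$ and $\tilde x$ independent given $\omega$, and the set of all of them is weakly compact. By lower semicontinuity, we may choose one which minimizes $\E|x_o-\tilde x_o|^2$.

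Select one of the two bipartite classes of the tree by an independent fair coin, and freeze the positions in the other class. At each selected vertex $g$, run the dynamics of Lemma \ref{lem32}. Here $h$ is $\sum_{f\ni g}\Theta_{\beta_f}(z_f)$ as a function of $x_g$, and $\tilde h$ is defined in the same way from $\tilde x$. Use independent Brownian motions at different vertices.

In each of the two fields, the selected positions are independent given $\omega$ and the frozen positions of that field, by (c). So both marginals are preserved. The new joint law is again invariant. By minimality and Lemma \ref{lem32}, at the vertex $o$ we have
\[
\E\big[(x_o-\tilde x_o)\cdot(\nabla h(x_o)-\nabla\tilde h(\tilde x_o))\big]\le0 .
\]
The edges at $o$ are $f_i$ and $(g_i^{-1},i)$, for $i=1,2$. Shifting the latter to $f_i$, we obtain
\[
\sum_{i=1}^2\E\big[(z_{f_i}-\tilde z_{f_i})\cdot\big(\nabla\Theta_{\beta_{f_i}}(z_{f_i})-\nabla\Theta_{\beta_{f_i}}(\tilde z_{f_i})\big)\big]\le0 .
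\]
The expression in brackets is nonnegative by convexity. It therefore vanishes almost surely, and by invariance it does so on every edge.

Both summands of $\Theta_\beta$ in \eqref{FK} are convex. The first one then forces $x_g-\tilde x_g$ to take the same value at the two ends of each edge. So $x_g-\tilde x_g$ does not depend on $g$. On an edge as in Lemma \ref{lem31}(f), the vanishing forces $z_f=\tilde z_f$. Hence $x=\tilde x$ almost surely.
\end{proof}

Two permutations $\pi_1,\pi_2$ of $\{1,\dots,n\}$ define a right action of $\F$ by $v\cdot g_i=\pi_i(v)$. They also define a finite graph, with an edge $(v,i)$ from $v$ to $\pi_i(v)$. Let $I$ be a uniformly chosen vertex. The \emph{lift} of a field on this graph assigns to $g\in\F$ the value at $I\cdot g$, and to the edge $(g,i)$ the value at $(I\cdot g,i)$. Lifts are invariant. The following lemma is a case of the results in \cite{BLS,Bo}; we include its short proof.

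\begin{lemma}\label{lem34}
Let $\omega=(s,s')$ be an invariant coupling of the time fields of two solutions. There are graphs as above, with $n\to\infty$ and deterministic edge marks in $\R^2$, whose lifts converge in law to $\omega$. Each moment of $|s_f|+|s_f'|+t_f+t_f'$ is bounded along the lifts. Moreover, $\mathbb P(I\cdot g=I)\to0$ for every $g\ne o$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Fix a typical realization of independent copies $\omega^1,\omega^2,\dots$ of $\omega$. By the law of large numbers and invariance, the empirical measures of $(\omega^v)_{v\le n}$ and of $(T_{g_i}\omega^v)_{v\le n}$ converge weakly to the law of $\omega$. The empirical moments converge as well.

Let $\operatorname{dist}$ be a bounded metric for the product topology. Optimal transport between two uniform measures with $n$ atoms is realized by a permutation. So we can choose $\pi_i$ such that $\operatorname{dist}(\omega^{\pi_i(I)},T_{g_i}\omega^I)\to0$ in probability. The shifts are homeomorphisms, $T_hT_g=T_{gh}$, and the laws involved are tight. Induction on the word length then gives
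\[
\operatorname{dist}(\omega^{I\cdot g},T_g\omega^I)\to0\quad\text{in probability, for every }g\in\F .
\]
Give the edge $(v,i)$ the mark $\omega^v_{f_i}$. The lifted mark at $(g,i)$ differs from $\omega^I_{(g,i)}$ by a quantity which tends to $0$ in probability. This proves the convergence in law. The moments of the lifted marks are the empirical moments, so they are bounded.

If $I\cdot g=I$, the lift belongs to the closed set $\{s_{(g,1)}=s_{(o,1)}\}$. For $g\ne o$, this set is null for the limit law by Lemma \ref{lem31}(b). The last assertion follows.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem35}
Let $u$ and $u'$ solve \eqref{Ha} with parameters $\alpha$ and $\alpha'$. Then
\begin{equation}\label{key}
(\alpha-\alpha')\cdot\big(\theta(u)-\theta(u')\big)\ge0 .
\end{equation}
If $\alpha=\alpha'$, then $u=u'$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Let $(s,x)$ and $(s',x')$ be the fields of $u$ and $u'$, and put $\beta_f'=\alpha'+s_f'\one$. Among all invariant couplings $\omega=(s,s')$, choose one which minimizes $\sum_{i=1}^2\E|s_{f_i}-s_{f_i}'|^2$. Given $\omega$, sample $x$ from its conditional law given $s$. Independently, sample $x'$ from its conditional law given $s'$. Then $(\omega,x,x')$ is invariant, and Lemma \ref{lem31}(c) holds for $x$ and for $x'$ with conditioning on $\omega$. Write
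\[
D_i=D_{\beta_{f_i}}(z_{f_i}),\qquad D_i'=D_{\beta_{f_i}'}(z_{f_i}').
\]
These variables have moments of all orders, by \eqref{est2} and Lemma \ref{lem31}(d).

\textbf{Step 1: optimality of the coupling.} Freeze $x$ and $x'$. On each edge $f$, run the dynamics of Lemma \ref{lem32} from $(s_f,s_f')$, with
\[
h(\sigma)=-\sigma-\log k_{\alpha+\sigma\one}(z_f),\qquad \tilde h(\sigma)=-\sigma-\log k_{\alpha'+\sigma\one}(z_f').
\]
Use independent Brownian motions on different edges. By Lemma \ref{lem31}(b), the laws of $s$ and $s'$ are preserved, so we obtain another invariant coupling. Minimality and Lemma \ref{lem32} yield
\begin{equation}\label{step1}
\sum_{i=1}^2\E\big[(s_{f_i}-s_{f_i}')\,\one\cdot(D_i-D_i')\big]\ge0 .
\end{equation}

\textbf{Step 2: passage from finite graphs to the tree.} We claim that
\begin{equation}\label{step2}
\sum_{i=1}^2\E\big[(\beta_{f_i}-\beta_{f_i}')\cdot(D_i-D_i')\big]\le-R,\qquad
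R:=\sum_{i=1}^2\E\big[(\ell_{f_i}-\ell_{f_i}')(e^{\ell_{f_i}}-e^{\ell_{f_i}'})\big]\ge0 .
\end{equation}
Take the graphs given by Lemma \ref{lem34} for $\omega$. Their marks define $\bb$ and $\bb'$. On the $n$-th graph, sample the positions from $\langle\cdot\rangle_{\bb}$, and lift marks and positions to the tree.

By \eqref{graphmom}, \eqref{est1} and Lemma \ref{lem34}, each moment of $\Theta_{\beta_f}(z_f)$ is bounded along the lifts. By the second estimate in \eqref{est1}, the lifts are tight. Let $(\omega,\tilde x)$ be a subsequential limit. It is invariant, and $\Theta_{\beta_f}(\tilde z_f)$ has moments of all orders.

Let $\varphi$ be a bounded continuous function of finitely many coordinates. Let $\Pi\varphi$ be its average over the position at $o$, with respect to the density in Lemma \ref{lem31}(c). By Lemma \ref{lem21} and dominated convergence, $\Pi\varphi$ is also bounded and continuous, and it depends on finitely many coordinates. Suppose that $I\cdot g\ne I$ for all $g\ne o$ which are adjacent to $o$ or occur in $\varphi$. Then $\varphi$ and $\Pi\varphi$, evaluated on the lift, have the same average under $\langle\cdot\rangle_{\bb}$. The probability of this condition tends to $1$, so
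\[
\E\varphi(\omega,\tilde x)=\E\Pi\varphi(\omega,\tilde x).
\]
Thus $\tilde x$ satisfies (c) with conditioning on $\omega$. By Lemma \ref{lem33}, the lifts converge in law to $(\omega,x)$. In the same way, the lifts obtained from $\langle\cdot\rangle_{\bb'}$ converge in law to $(\omega,x')$.

Now divide \eqref{mono} by $n$. Its terms become expectations, under the lifts, of continuous functions of the variables on $f_1$ and $f_2$. These functions are bounded in $L^2$, by \eqref{est2} and the moment bounds above. We may therefore let $n\to\infty$, and \eqref{step2} follows.

\textbf{Step 3: conclusion.} We have $\beta_f-\beta_f'=(\alpha-\alpha')+(s_f-s_f')\one$. Combining \eqref{step1}, \eqref{step2} and Lemma \ref{lem31}(e), we get
\[
2(\alpha-\alpha')\cdot\big(\theta(u)-\theta(u')\big)\ge R\ge0 .
\]
This proves \eqref{key}. If $\alpha=\alpha'$, then $R=0$, so $s=s'$ almost surely. Lemma \ref{lem33} now applies with $\tilde x=x'$, and Lemma \ref{lem31}(a) shows that $u'$ is a multiple of $u$. Since both solve \eqref{Ha}, $u'=u$.
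\end{proof}

Define
\[
S(\alpha)=\inf_{0\ne v\in\mathcal H}\frac{\sum_{j=0}^{m+1}e^{\alpha_j}K_j(v)}{U(v)^{1/2}} .
\]
The space $\mathcal H$ embeds compactly into $L^2$ and $L^4$, so the infimum is attained by a nonnegative function. Any such function has a multiple which solves \eqref{Ha}. By Lemma \ref{lem35}, problem \eqref{Ha} thus has exactly one solution $u_\alpha$. The nonnegative optimizers of $S(\alpha)$ are its positive multiples, and $S(\alpha)=U(u_\alpha)^{1/2}$.

\begin{lemma}\label{lem36}
The function $\Phi=\log S$ is convex and $C^1$ on $\R^{m+2}$, and $\nabla\Phi(\alpha)=\theta(u_\alpha)$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
It is clear from the definition that $\Phi$ is Lipschitz. Testing $S(\alpha')$ with $u_\alpha$ gives
\begin{equation}\label{touch}
\Phi(\alpha')\le\Phi(\alpha)+\log\sum_j\theta_j(u_\alpha)e^{\alpha_j'-\alpha_j},
\end{equation}
with equality at $\alpha'=\alpha$. Restrict $\Phi$ to a line with direction $\zeta$. By \eqref{touch}, its derivative equals $\theta(u_\alpha)\cdot\zeta$ wherever it exists. This is nondecreasing along the line by \eqref{key}. Hence $\Phi$ is convex. By \eqref{touch} again, $\theta(u_\alpha)$ is its only subgradient at $\alpha$. So $\Phi$ is differentiable, and a differentiable convex function is $C^1$.
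\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th1}}}]
For $\kappa>0$, put $\alpha(\kappa)=(\log\kappa,0,\dots,0,\log(-\mu))$. The positive solutions of \eqref{eq} are exactly the functions $a^{-1/2}u_{\alpha(\kappa)}$ for which $\kappa\ge1$ and
\begin{equation}\label{kappa}
\frac ba\cdot\frac{K_0(u_{\alpha(\kappa)})}{\kappa}=1-\frac1\kappa .
\end{equation}
If $b=0$, this means $\kappa=1$, and we are done.

Let $b>0$, and put $\psi(\kappa)=S(\alpha(\kappa))$. This function is positive and concave on $(0,\infty)$, being an infimum of affine functions. By Lemma \ref{lem36}, it is $C^1$ and $K_0(u_{\alpha(\kappa)})=\psi(\kappa)\psi'(\kappa)$. Both $\psi'(\kappa)$ and $\psi(\kappa)/\kappa$ are positive and nonincreasing. Since $N<4$, dilation of a test function shows that
\[
\lim_{\kappa\to\infty}\frac{\psi(\kappa)}\kappa=\inf_{0\ne v\in\mathcal H}\frac{K_0(v)}{U(v)^{1/2}}=0 .
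\]
So the left side of \eqref{kappa} is continuous, positive and nonincreasing, and it tends to $0$. The right side increases strictly from $0$ to $1$ on $[1,\infty)$. Hence \eqref{kappa} has exactly one root.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th2}}}]
We have $\sqrt a\,u=u_\alpha$ with $\alpha=\alpha(1+bK_0(u))$, and $\theta_j=\theta_j(u_\alpha)$. As $\sum_j\theta_j=1$, it suffices to prove \eqref{prod} with $u_\alpha$ in place of $u$.

Let $v\ne0$. Each $V_j$ is convex and not identically zero, but it may vanish on an open set. By density we may assume that $K_j(v)>0$ for all $j$. Define $\alpha'$ by $e^{\alpha_j'}K_j(v)=e^{\alpha_j}K_j(u_\alpha)$. Testing $S(\alpha')$ with $v$, and using Lemma \ref{lem36}, we obtain
\[
\frac{U(u_\alpha)}{U(v)^{1/2}}\ \ge\ S(\alpha')\ \ge\ S(\alpha)\,e^{\theta\cdot(\alpha'-\alpha)}=U(u_\alpha)^{1/2}\prod_{j=0}^{m+1}\Big(\frac{K_j(u_\alpha)}{K_j(v)}\Big)^{\theta_j}.
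\]
This is \eqref{prod}.
\end{proof}

\section{The constrained problem: Proofs of Theorems \ref{th3} and \ref{th4}.}

Let $C_0$ be the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
U(v)\le C_0K_0(v)^{N/2},\qquad \|v\|_2=1 .
\end{equation}
The following facts are standard; compare \cite{GZZ}.

\begin{lemma}\label{lem41}
For $b>0$, $e_a(b)$ has a nonnegative minimizer, and $e_a(b)\le0$ if and only if $b\le b_*(a)$. Suppose that $b_n\to b>0$ and that $u_n$ is a nonnegative minimizer of $e_a(b_n)$. Then, along a subsequence, $K_0(u_n)\to K_0(u)$ for some nonnegative minimizer $u$ of $e_a(b)$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Since $N/2<2$, minimizing sequences are bounded in $\mathcal H$ by \eqref{GN}. The compact embeddings give a minimizer, and its absolute value is a nonnegative minimizer. The function $e_a$ is finite and concave on $(0,\infty)$, hence continuous. The stated equivalence now follows from \eqref{bstar}.

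The sequence $u_n$ is bounded in $\mathcal H$ and minimizing for $e_a(b)$. So a subsequence converges weakly in $\mathcal H$, and strongly in $L^2\cap L^4$, to a minimizer $u$. The energies converge, and each positive term of the energy is weakly lower semicontinuous. Hence each of these terms converges.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th3}}}]
Let $u$ be a positive solution of \eqref{eq} with $\|u\|_2=1$ and $E:=E_a^b(u)\le0$. By Lemma \ref{lem41}, such a solution exists. It suffices to show that $u$ is a minimizer, and that every nonnegative minimizer equals $u$.

Write $K_j=K_j(u)$ and $U=U(u)$. By the definition of $E$,
\begin{equation}\label{split}
aU=2K_0+bK_0^2+2\sum_{j=1}^mK_j+4|E| .
\end{equation}
Testing \eqref{eq} with $u$, we find
\[
-\mu=aU-K_0-bK_0^2-\sum_{j=1}^mK_j=K_0+\sum_{j=1}^mK_j+4|E|>0 .
\]
So Theorems \ref{th1} and \ref{th2} apply to $u$.

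Let $v\in\mathcal H$ with $\|v\|_2=1$, and put $\rho_j=K_j(v)/K_j$. Then $\rho_{m+1}=1$, and
\[
4E_a^b(v)-4E=\Big[2K_0\rho_0+bK_0^2\rho_0^2+2\sum_{j=1}^mK_j\rho_j+4|E|\Big]-aU(v).
\]
By \eqref{split}, the bracket is $aU$ times a weighted arithmetic mean of the numbers $\rho_0,\rho_0^2,\rho_1,\dots,\rho_m,1$. The corresponding geometric mean is $\prod_{j=0}^m\rho_j^{2\theta_j}$. Therefore, by \eqref{prod},
\[
4E_a^b(v)-4E\ \ge\ aU\prod_{j=0}^m\rho_j^{2\theta_j}-aU(v)\ \ge\ 0 .
\]
Thus $u$ is a minimizer.

If $v\ge0$ is also a minimizer, the two means are equal. The weights of $\rho_0,\rho_0^2,\rho_1,\dots,\rho_m$ are positive, because $b>0$. So these numbers coincide, and since $\rho_0>0$ they all equal $1$. It follows that $U(v)=U$ as well. Hence $v$ is an optimizer of $S(\alpha)$, where $\sqrt a\,u=u_\alpha$. So $v$ is a multiple of $u$, and the constraint gives $v=u$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{th4}}}]
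By \eqref{GN}, $b_*(a)\le\max_{y>0}(aC_0y-2y^2)=a^2C_0^2/8$. For the reverse bound, take a normalized $v\in C_c^\infty(\R^3)$ with $U(v)=C_1K_0(v)^{3/2}$ and $C_1$ close to $C_0$. Dilate it, keeping its mass, so that $K_0(v)^{-1/2}=aC_1/4$. Its support shrinks as $a\to0$, so its potential energy stays bounded. This gives $b_*(a)\ge a^2C_1^2/8-O(a^4)$. Consequently,
\begin{equation}\label{asym}
b_*(a)=(1+o(1))\,a^2C_0^2/8\qquad\text{as }a\to0^+ .
\end{equation}

Let $J=[b_*(a),(1+\eta)b_*(a)]$ and $\overline K=(aC_0)^{-2}$. A fixed test function shows that $4e_a(b)\le C_2$ for $b\in J$, with $C_2$ independent of small $a$. Let $u$ be a minimizer for some $b\in J$, and write $K=K_0(u)$. Then
\begin{equation}\label{low}
C_2\ge4e_a(b)\ge2K+bK^2-aC_0K^{3/2}.
\end{equation}
For small $a$, this has three consequences.
\begin{itemize}
\item[(i)] $K\ne\overline K$, since otherwise \eqref{low} would give $C_2\ge\overline K$.
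\item[(ii)] If $b=b_*(a)$, then $e_a(b)\le0$, and \eqref{low} gives $K>4\overline K$.
\item[(iii)] If $b=(1+\eta)b_*(a)$, then $b\ge(1+\eta/2)a^2C_0^2/8$ by \eqref{asym}. Since $aC_0K^{3/2}\le bK^2+a^2C_0^2K/(4b)$, we get $C_2\ge2\eta K/(2+\eta)$. Hence $K<\overline K$.
\end{itemize}
Let $J_+$ be the set of $b\in J$ which have a nonnegative minimizer with $K\ge\overline K$. Define $J_-$ in the same way with $K\le\overline K$. By Lemma \ref{lem41}, these sets are closed and cover $J$. They are nonempty by (ii) and (iii). As $J$ is connected, there is $b\in J_+\cap J_-$. The two corresponding minimizers are different by (i), and $b>b_*(a)$ by (ii).
\end{proof}

\end{document}
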